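\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\gev{\,{\rm GeV}}
\def\tev{\,{\rm TeV}}
\def\mev{\,{\rm MeV}}
\def\cM{{\cal M}}
\def\cH{{\cal H}}
\def\lt{\Lambda_\tau}
\def\gt{\gamma_\tau}
\def\meff{m_{\rm eff}}

\begin{document}

\begin{center}
{\large\bf Precision Electroweak Data and the Full Scalar Sector\\
of Stabilized Warped Extra Dimensions}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute the one-loop oblique parameters generated by a brane Higgs boson,
the radion and the entire tower of Kaluza-Klein scalars. The calculation holds
for any number of stabilizing fields, arbitrary potentials and backreaction,
and any curvature-Higgs mixing $\xi$. The result is an integral over one brane
propagator. An exact sum rule shows that its logarithmic divergence depends on
the stabilization only through the brane tension. In a solvable example the
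radion supplies at most half of this logarithm. A stabilization-dependent term
in $S$ reported previously is shown to cancel, together with the allowed band
of arbitrarily heavy radions that it produced. We then bound the precision
corrections uniformly in $\xi$ and the radion scale, assuming that contact
operators vanish at a scale where tree-level unitarity holds. Under this
assumption the mixing could have raised the old $219\gev$ Higgs mass limit to
at most $425\gev$. With a standard $125\gev$ Higgs boson, additional scalars of
mean mass $\bar m_\phi$ raise the $W$ mass by at most about
$14\mev\,(1\tev/\bar m_\phi)^2$.
\end{abstract}

{\bf Introduction:} The Randall-Sundrum (RS) explanation of the weak scale
\cite{RS} requires a stabilized extra dimension \cite{GW}. The scalars that come
with stabilization can mix with the Higgs boson \cite{GRW}, and so they enter the
precision electroweak parameters $S$, $T$ and $U$ \cite{PT}. Their effect was
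computed in Ref.~\cite{CGK} and pursued in Refs.~\cite{Kribs,Das}. Gunion, Toharia
and Wells \cite{GTW} extended the radion couplings to second order. They found that
$S$ depends on a further stabilization parameter $\eta$, and that Higgs masses as
large as $650\gev$ could fit the data of the time. A two-doublet version was
studied in Ref.~\cite{MS}, and constraints from vector boson scattering in
Refs.~\cite{HKM,GG}.

These loop calculations keep only the lightest mode of a Kaluza-Klein (KK) tower
of scalars. The tower itself has been analyzed at tree level
\cite{CGK,TM,KMP,AG}, including its mixing with the Higgs boson \cite{Boos,DGM}
and the completeness relations needed in KK graviton scattering \cite{CSW}. We know
of no calculation of its contribution to precision observables. Here we give that
calculation for a general stabilized background. We find that $\eta$ drops out and
that the brane tension takes the place of the radion scale $\Lambda_\phi$ in the
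logarithm. We also replace scans at selected values of $\xi$ by analytic bounds.

We work on the interval $0\le y\le y_0$, with the Standard Model (SM) on the brane
at $y_0$. The Euclidean action is
\begin{align}
{\cal I}={}&\int d^4x\,dy\sqrt G\left[-\frac{\cM}{2}R_5+\frac12(\partial\Phi)^2+V(\Phi)\right]
+\int_{y=0}\!\sqrt g\,\lambda_{\rm Pl}(\Phi)\nonumber\\
&+\int_{y=y_0}\!\sqrt g\left[|D_\mu H|^2+\xi R\,H^\dagger H+\lambda(\Phi,H^\dagger H)+\dots\right],
\label{action}
\end{align}
supplemented by the Gibbons-Hawking terms. The dots are the SM gauge, fermion and
Yukawa terms, and $\cM=4M_{\rm Pl-5}^3$ in the notation of Ref.~\cite{GTW}. The
field $\Phi$ has any number of components, and the three potentials are arbitrary.
Both curvature mixing and mixing through the brane potential are therefore included.

The background is $ds^2=a(y)^2dx^2+dy^2$, smooth on the interval. We set
$a(y_0)=1$, so that all scales are the warped ones. With a dot for $d/dy$ and
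$\cH=\dot a/a$,
\beq
3\cM\dot\cH=-\dot\Phi^2,\qquad \ddot\Phi+4\cH\dot\Phi=V',
\eeq
and on the SM brane
\beq
\tau\equiv\lambda=3\cM\cH,\qquad \partial\lambda/\partial\Phi=-\dot\Phi,\qquad
\partial\lambda/\partial H=0 .
\label{junction}
\eeq
We take the Planck brane tension to be positive. Then $\cH<0$ throughout, and the
SM brane tension $\tau$ is negative. With $v=246\gev$, define
\beq
\lt^2=\frac{9\cM^2}{|\tau|},\qquad \gt=\frac{v}{\lt},\qquad
Z^2=1+6\xi(1-6\xi)\gt^2 .
\eeq
Without backreaction $\cH=-k$, and $\lt$ reduces to the usual $\Lambda_\phi$.

We write the induced metric as $e^{2\sigma}(\delta_{\mu\nu}+h^{TT}_{\mu\nu})$ and
the Higgs modulus as $v+h_0$. The transverse traceless field does not mix with the
scalars. At one loop it therefore gives a separate, additive contribution, which
depends on $\xi$ only through the induced Einstein term $\frac12\xi v^2R$. As in
Refs.~\cite{CGK,GTW}, we do not compute this graviton contribution (see
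Ref.~\cite{CPRS} for its treatment). Everything below concerns the scalar sector.

\medskip
{\bf The Scalar Propagator and a Sum Rule:} After a Weyl rescaling of the SM fields,
the scalars couple to vector bosons and fermions only through
\beq
v+X\equiv e^{\sigma}(v+h_0).
\label{X}
\eeq
We need the tree-level propagator $D$ of $X=h_0+v\sigma+\dots$ at Euclidean
momentum $p$. We assume a stable vacuum, meaning that $Z^2>0$ and
\beq
D(p^2)=\sum_i\frac{g_i^2}{p^2+m_i^2},\qquad m_i^2>0 .
\label{spectral}
\eeq
Here $g_i$ is the coupling of the $i$th mass eigenstate to $WW$ and $ZZ$, relative
to that of a SM Higgs boson.\footnote{The massless graviton adds a pole of residue
$-v^2/6M_{\rm Pl}^2\sim-10^{-33}$, which we drop.} We will show that
\beq
\sum_i g_i^2=1+\Delta,\qquad \Delta=\frac{(1-6\xi)^2\gt^2}{Z^2}.
\label{sumrule}
\eeq
The two-state model obeys a relation of this form with $\Lambda_\phi$ in place of
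$\lt$ \cite{HKM}. Equation~(\ref{sumrule}) is exact for the whole tower. Its origin
is the local nature of brane bending, familiar from Refs.~\cite{GT,SMS}.

To derive it we solve the bulk for given brane data, as in Ref.~\cite{LPR}. Let
$\Theta$ be the trace of the extrinsic curvature of a slice, and $P$ the normal
derivative of $\Phi$. On a slice with metric $a^2e^{2\sigma}\delta_{\mu\nu}$, the
linearized Hamiltonian constraint is
\beq
3\cM\left(\cH\,\delta\Theta-p^2\sigma/a^2\right)=\dot\Phi\cdot\delta P-V'\cdot\delta\Phi .
\label{ham}
\eeq
In the bulk we choose flat slices, with lapse $1+n$ and $\delta\Phi=\chi$. The
momentum constraint gives $n=b\cdot\chi$, where $b=\dot\Phi/(3\cM\cH)$, and so
$\delta P=\dot\chi-\dot\Phi\,(b\cdot\chi)$. Equation~(\ref{ham}) with $\sigma=0$
fixes $\delta\Theta$, and hence the shift. Inserting these in the scalar equation
\[
\delta\dot P-n\ddot\Phi+4\cH\,\delta P+\dot\Phi\,\delta\Theta-p^2\chi/a^2=V''\chi
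\]
gives the analogue of the multifield equation of inflation \cite{SS},
\beq
\ddot\chi+4\cH\dot\chi-\frac{p^2}{a^2}\chi={\cal W}\chi,\qquad
{\cal W}=V''+\frac{2}{a^4}\frac{d}{dy}\left(a^4\dot\Phi\,b^{T}\right).
\label{MS}
\eeq
The matrix ${\cal W}$ is symmetric, bounded and independent of $p$.

In this gauge the SM brane is displaced to $y_0+\zeta(x)$. On it,
\beq
\sigma=\cH\zeta,\qquad \varphi\equiv\delta\Phi=\chi+\dot\Phi\zeta,\qquad
\delta P=\dot\chi-\dot\Phi\,(b\cdot\chi)+\ddot\Phi\zeta .
\label{brane}
\eeq
The on-shell bulk action varies as
$\int\sqrt g\,(-3\cM\Theta\,d\sigma+P\cdot d\Phi)$. We add the variation of
$\sqrt g\,\lambda$, linearize, and eliminate $\delta\Theta$ with Eq.~(\ref{ham}).
By Eq.~(\ref{junction}), the coefficient of $d\sigma$ is
\beq
-3\cM\,\delta\Theta-4\dot\Phi\cdot\varphi
=\lt^2p^2\sigma-\frac{1}{\cH}\left(\dot\Phi\cdot\delta P-\ddot\Phi\cdot\varphi\right).
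\label{Esigma}
\eeq
The coefficient of $d\Phi$ is $\delta P+\delta(\partial\lambda/\partial\Phi)$. The
curvature coupling adds $3\xi v^2p^2\sigma^2+6\xi vp^2\sigma h_0$ to the quadratic
action. With $\Psi=(h_0,\sigma)$, the full quadratic action is therefore
\beq
{\cal I}_2=\frac12\int_0^{y_0}\!dy\,a^4\left(\dot\chi^2+\frac{p^2}{a^2}\chi^2+\chi{\cal W}\chi\right)
+\frac12p^2\,\Psi^T{\sf C}\Psi+Q+{\cal I}_{\rm Pl},
\label{I2}
\eeq
where
\begin{align}
{\sf C}&=\begin{pmatrix}1&6\xi v\\ 6\xi v&\lt^2+6\xi v^2\end{pmatrix},\\
Q&=-\frac12(\dot\Phi\cdot\chi)(b\cdot\chi)+\zeta\,\ddot\Phi\cdot\chi
+\frac12\zeta^2\,\dot\Phi\cdot\ddot\Phi+\frac12\lambda''(\varphi,h_0).
\end{align}
In $Q$ all fields are evaluated at $y_0$, and $\lambda''$ is the Hessian quadratic
form. Differentiating Eq.~(\ref{I2}) with respect to $\sigma$ and $\varphi$ returns
the two coefficients just found. The term ${\cal I}_{\rm Pl}$ follows in the same way
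with the normal reversed. It is $\frac12(3\cM a^2/\cH)\,p^2\sigma_{\rm Pl}^2$ plus
terms independent of $p$.

Now let $p\to\infty$. In the conformal coordinate $\int dy/a$, with
$\tilde\chi=a^{3/2}\chi$, the bulk term is
$\frac12\int(\tilde\chi'^2+p^2\tilde\chi^2+\tilde\chi{\cal V}\tilde\chi)$ plus
$p$-independent end terms, and ${\cal V}$ is bounded. Its minimum at fixed end
values lies between the minima obtained with ${\cal V}\to\pm\sup\|{\cal V}\|$. Both
are $\frac p2[\tilde\chi(0)^2+\tilde\chi(y_0)^2]+{\cal O}(1/p)$. Thus $\chi(0)$,
$\chi(y_0)$ and $\sigma_{\rm Pl}$ have diagonal entries growing at least like $p$,
while their mixings with each other and with $\Psi$ stay bounded. Eliminating them
leaves
\[
\tfrac12p^2\Psi^T{\sf C}\Psi+Q|_{\chi=0}+{\cal O}(1/p).
\]
Put $e=(1,v)$ and $\Psi_*={\sf C}^{-1}e=Z^{-2}\big(1,\,(1-6\xi)v/\lt^2\big)$. Then
$e\cdot\Psi_*=1+\Delta$, and
\beq
D(p^2)=\frac{1+\Delta}{p^2}-\frac{2Q_*}{p^4}+{\cal O}(p^{-5}),\qquad
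Q_*=Q|_{\chi=0,\,\Psi=\Psi_*}.
\label{asym}
\eeq
Comparison with Eq.~(\ref{spectral}), by monotone convergence, proves
Eq.~(\ref{sumrule}). It also gives a second local sum rule,
$\sum_ig_i^2m_i^2=2Q_*$.

For stiff brane potentials, $\varphi=0$ sets $\chi=-\dot\Phi\sigma/\cH$. The
correction to $p^2{\sf C}$ is then ${\cal O}(p)$, and
$D=(1+\Delta)/p^2+{\cal O}(p^{-3})$. The second sum diverges, but
Eq.~(\ref{sumrule}) still holds and $\sum_ig_i^2\ln m_i^2$ still converges.

If $\lambda$ does not mix $\Phi$ with $H$, eliminating the bulk leaves a term
$\frac12\lt^2\Sigma(p^2)\sigma^2$. Inverting the remaining $2\times2$ matrix gives
\beq
D=\frac1E+\frac{\gt^2\,(E-6\xi p^2)^2}
{E\left\{E\left[(1+6\xi\gt^2)p^2+\Sigma\right]-36\xi^2\gt^2p^4\right\}},
\qquad E=p^2+m_{h_0}^2 .
\label{Dexplicit}
\eeq
The model of Refs.~\cite{CGK,GTW} is the approximation $\Sigma=m_{\phi_0}^2$. For one
stiff scalar, write $\chi=-f\psi$ with $f=\dot\Phi/\cH$, which solves
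Eq.~(\ref{MS}) at $p=0$. Equations~(\ref{MS})--(\ref{Esigma}) become
\beq
\frac{d}{dy}\left(a^4f^2\dot\psi\right)=p^2a^2f^2\psi,\qquad
\Sigma=\left.\frac{\dot\cH}{\cH}\,\frac{\dot\psi}{\psi}\right|_{y_0}.
\label{stiff}
\eeq
As a check, take the weakly backreacted solution of Ref.~\cite{CGK}, for which
$\dot\cH=-\frac23l^2u^2e^{-2uy}$. At small $p$ one has $\dot\psi/\psi=4k+2u$, so
$\Sigma=4l^2u^2(2k+u)e^{-2uy_0}/3k$. This is the squared radion mass in their
Eq.~(6.6), in our units.

\medskip
{\bf Precision Electroweak Corrections:} We neglect the masses of external
fermions. They then decouple from $X$, and all one-loop scalar corrections are
oblique. With $\Pi(q^2)$ normalized as a shift of the squared mass,
\begin{align}
\frac{\alpha S}{4s_W^2c_W^2}&=\frac{\Pi_{ZZ}(M_Z^2)-\Pi_{ZZ}(0)}{M_Z^2}
-\frac{c_W^2-s_W^2}{c_Ws_W}\frac{\Pi_{Z\gamma}(M_Z^2)}{M_Z^2}
-\frac{\Pi_{\gamma\gamma}(M_Z^2)}{M_Z^2},\label{Sdef}\\
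\alpha T&=\frac{\Pi_{WW}(0)}{M_W^2}-\frac{\Pi_{ZZ}(0)}{M_Z^2},
\end{align}
and $S+U$ is defined similarly from $\Pi_{WW}$.

In unitary gauge the only relevant interaction is $\frac12M_V^2(1+X/v)^2V_\mu^2$
for each real massive vector. The trace anomaly first enters the self-energies at
two loops. Since $X$ is a gauge singlet, we may regulate its propagator in four
dimensions without breaking gauge invariance. The scalars then do not contribute to
$\Pi_{\gamma\gamma}$ or $\Pi_{Z\gamma}$.

All seagull and tadpole graphs sum to
$M_V^2\,(2\langle X\rangle/v+\langle X^2\rangle/v^2)$. This only shifts $v$, and it
cancels in $S$, $T$ and $U$. The cubic interactions of the bulk and the nonlinear
terms in Eq.~(\ref{X}) enter only through these graphs. What remains is the graph
with one $X$ line and one vector line. At Euclidean external momentum $q$ its
transverse part is
\beq
\Pi_{VV}=-\frac{M_V^2}{4\pi^2v^2}\int dp^2\,p^2D(p^2)
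\left\langle\frac{M_V^2+\frac13p^2\sin^2\vartheta}{p^2+q^2+M_V^2+2pq\cos\vartheta}\right\rangle ,
\eeq
where the brackets denote the average over the three-sphere. The required averages
are
\[
\left\langle\frac1{A+B\cos\vartheta}\right\rangle=F\equiv\frac{2}{A+\sqrt{A^2-B^2}},\qquad
\left\langle\frac{\sin^2\vartheta}{A+B\cos\vartheta}\right\rangle=\frac F4\left(3-\frac{B^2F^2}{4}\right).
\]
They continue without singularity to the mass shell $q^2=-M_V^2$. There $F=z/p^2$,
where $z\in(0,1)$ is defined by $p^2/M_V^2=z^2/(1-z)$. Hence
\begin{align}
\Pi_{VV}(0)&=-\frac{M_V^2}{16\pi^2v^2}\int dp^2\,D\,p^2\left[1+\frac{3M_V^2}{p^2+M_V^2}\right],\\
\Pi_{VV}(M_V^2)&=-\frac{M_V^2}{4\pi^2v^2}\int dp^2\,D\,z\left[M_V^2+\frac{p^2}{12}(4-z)\right].
\end{align}

We now take differences, subtract the SM with Higgs mass $m_{\rm ref}$, and use
$4s_W^2c_W^2/\alpha=4\pi v^2/M_Z^2$. The result is
\beq
S=S_\Lambda-\frac{J[K_Z]}{12\pi},\qquad
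T=T_\Lambda+\frac{3J[K_T]}{16\pi c_W^2},\qquad
U=\frac{J[K_Z]-J[K_W]}{12\pi},
\label{STU}
\eeq
with
\begin{align}
J[K]&=\lim_{L\to\infty}\left\{\int_0^{L}\!dp^2\,K\left[D(p^2)-\frac1{p^2+m_{\rm ref}^2}\right]
-\Delta\ln\frac{L}{\Lambda^2}\right\},\\
K_T&=\frac{p^4}{(p^2+M_W^2)(p^2+M_Z^2)},\qquad
K_V=1-(1-z)^3+\frac{9z(1-z)^2}{1-z+z^2}.
\end{align}
Here $V=W,Z$, and $S_\Lambda$ and $T_\Lambda$ are the coefficients of the two
contact operators at the scale $\Lambda$. The kernels are positive and equal
$1+{\cal O}(p^{-2})$ at large $p$, so the limit exists by the asymptotics of $D$.

Equations~(\ref{sumrule}) and (\ref{STU}) are our main result. The infinite scalar
tower produces no power divergence in $S$ or $T$. The coefficient of the logarithm
depends only on $\xi$ and $v^2\tau/\cM^2$, and $U$ is finite. At $\xi=1/6$ all three
parameters are finite for every stabilization.

The parameter $\eta$ of Ref.~\cite{GTW} does not appear. It is the coefficient of
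$\phi_0^2$ in the induced metric, and a redefinition of the radion field $\phi_0$
changes it. We can also locate the discrepancy. In $4-\epsilon$ dimensions their
Lagrangian contains $\epsilon(2\eta-1)\phi_0^2F^2/4\Lambda_\phi^2$. Closing the radion
line gives $\langle\phi_0^2\rangle=-m_*^2/8\pi^2\epsilon$ plus finite terms, where
$m_*^2=(m_\phi^2\cos^2\theta+m_h^2\sin^2\theta)/Z^2$ in their notation. The operator
is the same for every gauge field, including the photon, and so it contributes
\beq
\Pi_{ZZ}=\Pi_{WW}=\Pi_{\gamma\gamma}=-\frac{(2\eta-1)m_*^2}{8\pi^2\Lambda_\phi^2}\,q^2,
\qquad \Pi_{Z\gamma}=0
\eeq
at Minkowski momentum $q$. Keeping only $\Pi_{ZZ}$ in Eq.~(\ref{Sdef}), as is done in
Ref.~\cite{GTW}, gives $-(\eta-\frac12)v^2m_*^2/\pi\Lambda_\phi^2M_Z^2$. This is
precisely their $\eta$-dependent term, and $\Pi_{\gamma\gamma}$ cancels it.

Their $\eta=1/2$ results therefore apply for all $\eta$. The unbounded band of
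allowed radion masses that this term produced for $\eta>1/2$ does not exist. The
other ``anomalous'' terms of Refs.~\cite{CGK,GTW} are independent of the masses, and
amount to a different convention for $S_\Lambda$ and $T_\Lambda$.

When the scalars are well above $M_Z$ we may set the kernels to one. Then $U=0$ and
\beq
S=S_\Lambda-\frac{\ell}{12\pi},\qquad T=T_\Lambda+\frac{3\ell}{16\pi c_W^2},\qquad
\ell=\ln\frac{m_{\rm ref}^2}{\meff^2},
\label{ell}
\eeq
where
\beq
\ln\frac{\bar m^2}{\meff^2}=\Delta\ln\frac{\Lambda^2}{\bar m^2},\qquad
\ln\bar m^2=\frac{\sum_ig_i^2\ln m_i^2}{\sum_ig_i^2}.
\label{meff}
\eeq
The whole sector thus acts as one SM Higgs boson of mass $\meff$. Weighted mean
masses and effective Higgs masses have been used in other models in
Refs.~\cite{EG,BBRV}. For finite brane potentials the second sum rule brackets the
mean, $\min_i m_i^2\le\bar m^2\le2Q_*/(1+\Delta)$.

The tower can matter as much as the radion. Consider the linear dilaton background
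$a=1-\frac23\nu(y-y_0)$, with a stiff brane potential and a distant Planck brane.
Here $f$ is constant, and the solution of Eq.~(\ref{stiff}) that decays into the
bulk is $\psi=a^{-3(\nu+w)/2\nu}$, with $w=\sqrt{\nu^2+p^2}$. Thus
$\Sigma=\frac23\nu(\nu+w)$. Up to corrections of order $m_h^2/\Sigma$,
Eq.~(\ref{Dexplicit}) becomes
\beq
D=\frac1{p^2+m_h^2}+\frac{\Delta}{p^2+\Sigma/Z^2}
=\frac1{p^2+m_h^2}+\frac{\Delta}{(w+\nu)(w-r\nu)},
\label{LD}
\eeq
where $r=1-2/(3Z^2)$. For $r>0$ there is a radion pole at
$m_\phi^2=(1-r^2)\nu^2$, which carries a fraction $2r/(1+r)$ of $\Delta$. At $Z=1$
this gives the known mass $m_\phi^2=8\nu^2/9$ \cite{CG,CW} and a fraction of exactly
one half. For $\xi<0$ or $\xi>1/6$ the fraction is smaller, and for $Z^2\le2/3$ the
pole has dissolved into the continuum. Integrating with $dp^2=2w\,dw$ and
$m_{\rm ref}=m_h$ gives
\beq
\ell=\Delta\ln\frac{\Lambda^2}{\bar m_\phi^2},\qquad
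\bar m_\phi=\nu\left[2(1-r)^r\right]^{1/(1+r)} .
\eeq
For $Z\le1$ the two-state truncation misses at least half of the coefficient of
$\ln\Lambda$.

\medskip
{\bf Scalar Masses Allowed by Precision Data and Unitarity:} We next ask how large
these effects can be. Following Ref.~\cite{GTW}, we keep the scalars lighter than a
cutoff $\Lambda$ and set $S_\Lambda=T_\Lambda=0$. From here on, the sums, $\bar m$ and
$\Delta=\sum_i g_i^2-1$ refer to the retained states. Heavier states would add
$g_i^2\ln(\Lambda^2/m_i^2)<0$ to $\ell$, so the upper bounds below also hold if
they are kept in $\ell$.

Reference~\cite{GTW} took $\Lambda=\Lambda_\phi$. However, large mixing makes the
theory strongly coupled below $\Lambda_\phi$, as Han, Kribs and McElrath observed
\cite{HKM}. We leave $\Lambda$ free, and require only that the retained scalars
respect tree-level unitarity at $s=\Lambda^2$.

The Goldstone boson scattering amplitude \cite{LQT} is
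\[
A(s)=\frac{s}{v^2}\left[1-\sum_i\frac{g_i^2s}{s-m_i^2}\right].
\]
Its isoscalar $s$-wave, $a_0=\frac1{64\pi}\int d\cos\vartheta\,[3A(s)+A(t)+A(u)]$, is
given by
\beq
-16\pi v^2a_0=\Delta\,s+\sum_ig_i^2m_i^2\,\beta(s/m_i^2),\qquad
\beta(x)=\frac52+\frac{3}{2(x-1)}-\frac{\ln(1+x)}{x}.
\eeq
The tangent to the logarithm at $1+x=10$ gives $\ln(1+x)<\frac32+\frac{x}{10}$.
Hence $\beta>12/5$ for all $x>1$, and $|a_0|\le1/2$ implies
\beq
\Delta\,\Lambda^2+\frac{12}5\sum_ig_i^2m_i^2\le8\pi v^2 .
\label{unit}
\eeq
The heavy-Higgs benchmarks of Ref.~\cite{GTW} have $\xi\le-1$, so that
$\Delta\Lambda_\phi^2\ge49v^2$. All of them violate Eq.~(\ref{unit}) at
$\Lambda=\Lambda_\phi$.

Lowering $\Lambda$ restores unitarity but shortens the logarithm. To quantify this
we use the tangent at $x=4.58$,
\beq
\ln x\le\ln4.58-1+\frac{x}{4.58}<\frac{x+12/5}{4.58}.
\label{tangent}
\eeq
Put $x=\Lambda^2/\bar m^2>1$. The inequality of arithmetic and geometric means gives
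$\sum_ig_i^2m_i^2\ge(1+\Delta)\bar m^2$. Equation~(\ref{unit}) then implies
$\Delta\,(x+12/5)\le8\pi v^2/\bar m^2-12/5$. Combining this with Eqs.~(\ref{meff}) and
(\ref{tangent}),
\beq
\ln\frac{\bar m^2}{\meff^2}\le\frac1{4.58}\left[\frac{8\pi v^2}{\bar m^2}-\frac{12}5\right]_+ ,
\label{bound1}
\eeq
where $[x]_+=\max(x,0)$. (If $\Delta\le0$, the left side is not positive.) This
holds for any $\xi$, any radion scale and any number of scalars.

The SM limit used in Ref.~\cite{GTW} corresponds to $\meff\le219\gev$. At
$\bar m=425\gev$ the left side of Eq.~(\ref{bound1}) is then at least $1.326$, while
the right side is $1.314$. Since the left side increases with $\bar m$ and the right
side does not,
\beq
\bar m<425\gev .
\label{425}
\eeq
No spectrum with both the Higgs boson and the radion above this mass survives. The
bound is nearly optimal under our assumptions. A single state with $m=415\gev$,
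$g^2=1.88$ and $\Lambda^2=4.6\,m^2$ has $|a_0|\le1/2$ and $\meff=212\gev$.

For $T$ the approximation $K_T=1$ can be avoided. Setting $K_T=1$ overestimates the
contribution of every scalar. For a $219\gev$ SM Higgs boson,
$\int dp^2(1-K_T)/(p^2+m^2)=0.56$, which is equivalent to raising its mass to
$290\gev$. Matching its exact value of $T$ therefore requires $\meff\le290\gev$, and
Eq.~(\ref{bound1}) gives $\bar m<475\gev$.

We now impose $m_h=m_{\rm ref}=125\gev$. Let $\bar m_\phi$ be the weighted geometric
mean mass of the other retained scalars, whose squared couplings add up to
$\Delta+1-g_h^2$. Then
\[
\ell=(g_h^2-1)\ln\frac{\bar m_\phi^2}{m_h^2}+\Delta\ln\frac{\Lambda^2}{\bar m_\phi^2}.
\]
Dropping the positive Higgs mass term from Eq.~(\ref{unit}) and repeating the argument
gives
\beq
\ell\le(g_h^2-1)\ln\frac{\bar m_\phi^2}{m_h^2}
+\frac1{4.58}\left[\frac{8\pi v^2}{\bar m_\phi^2}+\frac{12}5(g_h^2-1)\right]_+ .
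\label{bound2}
\eeq
The neglected corrections in $M_Z^2/m_h^2$ multiply $g_h^2-1$. For pure curvature
mixing with heavy scalars, Eq.~(\ref{Dexplicit}) shows that this factor is of order
$m_h^2/m_\phi^2$. Setting $g_h=1$,
\beq
0\le\ell\le\left(\frac{577\gev}{\bar m_\phi}\right)^2 .
\label{decouple}
\eeq
At fixed $\xi$ and $\Lambda_\phi$, the radion correction falls only logarithmically
with its mass. Equation~(\ref{decouple}) shows that its largest value compatible
with unitarity falls as a power.

A recent global fit \cite{Gfitter} finds $S=0.01\pm0.07$ and $T=0.02\pm0.05$ for
$U=0$, with correlation $0.94$. Restricting the corresponding Gaussian to the line of
Eq.~(\ref{ell}) gives $\ell=0.14\pm0.18$, so that $\ell\lesssim0.5$ at 95\% CL. For
$g_h=1$ the data thus require $\Delta\ln(\Lambda^2/\bar m_\phi^2)\lesssim0.5$. This is
stronger than unitarity only for $\bar m_\phi\lesssim0.8\tev$.

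The numerical constants depend on the assumption $S_\Lambda=T_\Lambda=0$. Suppose
instead that the contact terms add $c\,\Delta$ to $\ell$, with $c\ge0$. Because
$x+12/5>3.4$, the factor $1/4.58$ is replaced by $1/4.58+c/3.4$. For $c=1$ the masses
in Eqs.~(\ref{425}) and (\ref{decouple}) become $520\gev$ and $885\gev$. All of these
bounds concern the one-loop prediction, and higher orders need not be small when
Eq.~(\ref{unit}) is nearly saturated.

\medskip
{\bf Collider Implications:} The shift in the $W$ mass that follows from
Eq.~(\ref{ell}) is
\beq
\delta M_W=\frac{\alpha M_W}{2(c_W^2-s_W^2)}\left(c_W^2T-\frac S2\right)
=\frac{11\alpha M_W}{96\pi(c_W^2-s_W^2)}\,\ell\simeq42\mev\times\ell ,
\eeq
for $\alpha=1/128$ and $s_W^2=0.23$. With $g_h=1$, Eq.~(\ref{decouple}) gives
\beq
0\le\delta M_W\lesssim14\mev\left(\frac{1\tev}{\bar m_\phi}\right)^2 .
\eeq
An excess of $5\mev$ from this sector would require a new scalar below $1.7\tev$, and
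an excess of $0.5\mev$ would require one below about $5\tev$. The couplings of these
scalars could not all be small. By Eq.~(\ref{unit}), their total squared coupling
$\Delta$ to $WW$ and $ZZ$ must satisfy
$\Delta\ln(8\pi v^2/\Delta\bar m_\phi^2)\ge\ell$, which sets a target for searches in
vector boson fusion.

The sign is also informative. At $\xi=1/6$ the sum rule gives $\Delta=0$ for the full
tower, whatever the brane potential. Heavy scalars then reduce $g_h$ and lower $M_W$,
just as ordinary singlets do. Within the scalar sector, a raised $W$ mass with a
standard Higgs coupling would point to nonconformal curvature coupling.

\medskip
{\bf Conclusions:} We have obtained the one-loop oblique corrections from all the
scalars of a stabilized warped dimension with the SM on a brane. They are given by
Eq.~(\ref{STU}) in terms of a single propagator, and their logarithm is fixed by the
brane tension through Eq.~(\ref{sumrule}). They do not depend on the second-order
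radion couplings. If the contact terms vanish at a scale where the theory is still
unitary, the corrections obey Eqs.~(\ref{bound1}) and (\ref{bound2}) for every $\xi$.
The two contact terms remain free parameters of the ultraviolet theory, and graviton
loops must be added separately. Models with gauge fields in the bulk are not covered
by this analysis.

\begin{thebibliography}{99}
\bibitem{RS} L.~Randall and R.~Sundrum, hep-ph/9905221.
\bibitem{GW} W.~D.~Goldberger and M.~B.~Wise, hep-ph/9907447.
\bibitem{GRW} G.~F.~Giudice, R.~Rattazzi and J.~D.~Wells, hep-ph/0002178.
\bibitem{PT} M.~E.~Peskin and T.~Takeuchi, Phys.\ Rev.\ D {\bf 46}, 381 (1992).
\bibitem{CGK} C.~Cs\'aki, M.~L.~Graesser and G.~D.~Kribs, hep-th/0008151.
\bibitem{Kribs} G.~D.~Kribs, hep-ph/0110242.
\bibitem{Das} P.~Das and U.~Mahanta, hep-ph/0107162.
\bibitem{GTW} J.~F.~Gunion, M.~Toharia and J.~D.~Wells, hep-ph/0311219.
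\bibitem{MS} M.~Merchand and M.~Sher, arXiv:1805.07282.
\bibitem{HKM} T.~Han, G.~D.~Kribs and B.~McElrath, hep-ph/0104074.
\bibitem{GG} B.~Grzadkowski and J.~F.~Gunion, hep-ph/0610105.
\bibitem{TM} T.~Tanaka and X.~Montes, hep-th/0001092.
\bibitem{KMP} L.~Kofman, J.~Martin and M.~Peloso, hep-ph/0401189.
\bibitem{AG} S.~M.~Aybat and D.~P.~George, arXiv:1006.2827.
\bibitem{Boos} E.~E.~Boos, V.~E.~Bunichev, M.~A.~Perfilov, M.~N.~Smolyakov and
I.~P.~Volobuev, arXiv:1505.05892.
\bibitem{DGM} B.~M.~Dillon, D.~P.~George and K.~L.~McDonald, arXiv:1605.03087.
\bibitem{CSW} R.~S.~Chivukula {\it et al.}, arXiv:2207.02887 and arXiv:2311.00770.
\bibitem{CPRS} R.~Contino, L.~Pilo, R.~Rattazzi and A.~Strumia, hep-ph/0103104.
\bibitem{GT} J.~Garriga and T.~Tanaka, hep-th/9911055.
\bibitem{SMS} T.~Shiromizu, K.~Maeda and M.~Sasaki, gr-qc/9910076.
\bibitem{LPR} M.~A.~Luty, M.~Porrati and R.~Rattazzi, hep-th/0303116.
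\bibitem{SS} M.~Sasaki and E.~D.~Stewart, astro-ph/9507001.
\bibitem{EG} J.~R.~Espinosa and J.~F.~Gunion, hep-ph/9807275.
\bibitem{BBRV} R.~Barbieri, B.~Bellazzini, V.~S.~Rychkov and A.~Varagnolo, arXiv:0706.0432.
\bibitem{CG} P.~Cox and T.~Gherghetta, arXiv:1203.5870.
\bibitem{CW} G.~F.~Giudice, Y.~Kats, M.~McCullough, R.~Torre and A.~Urbano, arXiv:1711.08437.
\bibitem{LQT} B.~W.~Lee, C.~Quigg and H.~B.~Thacker, Phys.\ Rev.\ D {\bf 16}, 1519 (1977).
\bibitem{Gfitter} Y.~Fischer {\it et al.}, arXiv:2607.09861.
\end{thebibliography}

\end{document}
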